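# A Spin-Parity Sum Rule for Color-allowed Bottom Baryon Decays to Charmed Baryons of Arbitrary Spin

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the color-allowed decays of $\Lambda_b$, $\Xi_b$ and $\Omega_b$ to a meson and a charmed baryon of any spin, parity and radial excitation. We use factorization and the heavy quark limit, and no model wave functions. The rates and up-down asymmetries of every charmed baryon multiplet obey a sum rule that holds for arbitrary mixing within the multiplet. For a pseudoscalar meson, the asymmetry weighted by $2J$ or $-(2J+2)$, according to $J^P$, averages to the asymmetry of the quark decay. We give the extension to spin-1 mesons and the complete conditions that spin symmetry imposes on the rates alone. For the $p$-wave $\Omega_c\pi$ modes they read $\frac23\Gamma_{5/2}\le\Gamma_{3/2}\le\frac12\Gamma_{1/2}+\frac32\Gamma_{5/2}$. The $1/m_Q$ corrections to these modes are computed at leading order in the recoil. If the five narrow $\Omega_c$ states have comparable $\Xi_c^+K^-$ branching fractions, their measured production rates disfavor the assignment $J=\frac12,\frac12,\frac32,\frac32,\frac52$ for all mixing angles.

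## I. INTRODUCTION

The quantum numbers of many charmed baryons are still unknown. Examples are the five narrow $\Omega_c$ states found by LHCb [1], for which several assignments have been proposed [2,3]. Bottom baryon decays now give access to such states. Four of the five were observed in $\Omega_b^-\to\Xi_c^+K^-\pi^-$ [4]. The spin-parity of $\Xi_c(3055)$ was determined in $\Xi_b\to\Xi_c(3055)\pi^-$, together with the up-down asymmetry of this decay [5].

Chua [6] calculated the color-allowed ${\cal B}_b\to{\cal B}_cM$ decays for three types of transitions to spin-1/2 baryons in the light-front quark model. He found negative asymmetries for $\Lambda_b$ and $\Xi_b$ and positive ones for $\Omega_b$, and suggested using these modes to identify quantum numbers. Light-front calculations were later extended to spin 3/2 [7,8]. Recent nonrelativistic calculations reach the $d$-wave $\Omega_c$ [9] and $f$-wave $\Xi_c$ states [10]. These predictions depend on model wave functions, and for excited $\Omega_c$ states also on mixing angles. A disagreement with data therefore need not rule out an assignment.

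In this work we obtain relations that are free of both inputs and hold for all spins. For a pseudoscalar meson the main result is

$$
\sum_X\Gamma_X\,(N_X-1)\,\alpha_X=\alpha_q\sum_X\Gamma_X,\qquad N_X\equiv P\,(-1)^{J_X-1/2-j_0}\,(2J_X+1). \tag{1}
$$

Here $X$ runs over a multiplet of parity $P$, and $\Gamma_X$ and $\alpha_X$ are the rate and asymmetry of ${\cal B}_b\to XM$. The light spin of the parent is $j_0=0$ for $\Lambda_b,\Xi_b$ and $j_0=1$ for $\Omega_b$. The quark-level asymmetry $\alpha_q$ is known, and equals $-1$ for a massless pion at tree level.

Our tools are standard. Heavy quark symmetry for baryon form factors was developed in [11], for arbitrary spin in [12], and for excited $\Omega_c$ states in [13]. It was applied to non-leptonic decays to ground states in [14] and to the $p$-wave $\Lambda_c$ doublet in [15,16]. Describing a doublet by its light helicity populations follows Falk and Peskin [17], who treated fragmentation. The method for the $1/m_Q$ terms is that of [15,18]. To our knowledge the sum rule, its uniqueness, the mixing-independent conditions on rates, and the $1/m_Q$ terms for excited $\Omega_c$ states are new.

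In Sec. II we classify the transitions. The relations are derived in Sec. III and compared with data and with other calculations in Sec. IV. Sec. V contains our conclusions. Details of the derivations are given in two appendices.

## II. SPIN MULTIPLETS OF SINGLY CHARMED BARYONS

In the heavy quark limit the light degrees of freedom have definite spin-parity $j^P$. Together with the charm spin they form a doublet with $J=j\pm\frac12$, or a single state if $j=0$. We label the two members by $\pm$. They are distinguished by Dirac's spin-orbit operator

$$
K=1+\vec\sigma\cdot\vec j,\qquad K_+=j+1,\qquad K_-=-j, \tag{2}
$$

where $\vec\sigma/2$ is the charm spin.

By a *multiplet* we mean any finite set of complete doublets of one parity whose mass splittings are neglected. The physical states may be arbitrary unitary mixtures of its members with equal $J$. For example, the $p$-wave $\Omega_c$ multiplet contains $j^P=0^-,1^-,2^-$. The additional $1^-$ doublet with an excited diquark may be included in it.

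We define $\zeta=P(-1)^{j-j_0}$. Comparing Eqs. (1) and (2), both members of a doublet satisfy

$$
N=2\zeta K. \tag{3}
$$

This identity is what makes the sum rule possible. Its left side depends only on $J^P$ and is unaffected by mixing, while its right side is simple in the basis of light and heavy helicities.

The transitions fall into the three types shown in Table I. In Ref. [6], types (i) and (iii) are the $J=1/2$ cases of our type (a), and type (ii) is the $J^P=1/2^+$ case of our type (b).

**TABLE I.** Transitions allowed in the heavy quark limit. The form factors $\tau_\mu$ and the angle $\phi$ are defined in Sec. III.

| Type | Parent | $\zeta$ | Final $j^P$ | Form factors | $\phi$ |
|---|---|---|---|---|---|
| (a) | $\Lambda_b,\Xi_b$ | $+1$ | $0^+,1^-,2^+,\dots$ | $\tau_0$ | $0$ |
| (b) | $\Omega_b$ | $+1$ | $0^-,1^+,2^-,\dots$ | $\tau_0$, and $\tau_1$ if $j\ge1$ | free ($0$ if $j=0$) |
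| (c) | $\Omega_b$ | $-1$ | $1^-,2^+,3^-,\dots$ | $\tau_1$ | $\pi/2$ |

## III. RATES AND ASYMMETRIES IN THE HEAVY QUARK EXPANSION

### A. ${\cal B}_b\to{\cal B}_cM$ amplitudes for arbitrary spin

Let ${\cal B}_b$ be at rest and let ${\cal B}_c$ move along $+z$ with rapidity $\eta$. All spins are quantized along $z$. In the heavy quark limit the factorized amplitude between states of light helicity $\mu$ and heavy quark spin $s$ is [12]

$$
{\cal A}(\mu,s\to\mu',s')\propto\delta_{\mu'\mu}\,\tau_\mu(\eta)\,h_{s's}. \tag{4}
$$

Here $h_{s's}$ is the amplitude for $b\to cM$, with the meson helicity fixed by $s'-s$. The form factor $\tau_\mu$ is the overlap of the initial and final light systems.

Equation (4) is our only dynamical assumption up to Sec. III E. For light mesons, QCD factorization gives this form at leading power, with hard gluon corrections absorbed in $h$ [19]. For $D^{(*)}_{(s)}$ it is the factorization hypothesis also made in [6–10].

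Reflection in the $xz$ plane commutes with the boost and sends $|j,\mu\rangle$ to $P(-1)^{j-\mu}|j,-\mu\rangle$. Hence

$$
\tau_{-\mu}=\zeta\,\tau_\mu . \tag{5}
$$

In particular $\tau_0=0$ when $\zeta=-1$, which gives Table I. Time reversal allows the $\tau_\mu$ to be chosen real. For $\Omega_b$ we define $\tan\phi=\sqrt2\,\tau_1/\tau_0$, and for $\Lambda_b,\Xi_b$ we set $\phi=0$.

We normalize $\sum|h_{s's}|^2=1$ and define

$$
\begin{aligned}
\alpha_q&=\sum 2s\,|h_{s's}|^2, & \beta_q&=\sum 2s'\,|h_{s's}|^2,\\
d_\parallel&=\sum 4ss'\,|h_{s's}|^2, & d_\perp&=2\,{\rm Re}\,(h_{\uparrow\uparrow}h^*_{\downarrow\downarrow}).
\end{aligned} \tag{6}
$$

In naive factorization these depend only on the baryon masses $M_1,M_2$ and the meson mass $m$, through

$$
\cosh\eta=\frac{M_1^2+M_2^2-m^2}{2M_1M_2},\qquad \cosh\chi=\frac{(M_1^2-M_2^2)^2-m^2(M_1^2+M_2^2)}{2M_1M_2m^2}. \tag{7}
$$

As shown in Appendix A, a pseudoscalar meson has

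$$
\alpha_q=\beta_q=-\tanh\chi,\qquad d_\parallel=1,\qquad d_\perp=1/\cosh\chi, \tag{8}
$$

and a vector or axial-vector meson has

$$
(\alpha_q,\beta_q,d_\parallel,d_\perp)=\frac{(2\sinh\eta-\sinh\chi,\ -2\sinh\eta-\sinh\chi,\ \cosh\chi-2\cosh\eta,\ -1)}{\cosh\chi+2\cosh\eta}. \tag{9}
$$

### B. Rates and asymmetries of a doublet

Let $\lambda$ and $\lambda'$ be the spin projections of ${\cal B}_b$ and of the final baryon $X$. We use the two asymmetries

$$
\alpha_X=\frac{\Gamma_X(\lambda=\frac12)-\Gamma_X(\lambda=-\frac12)}{\Gamma_X},\qquad
\beta_X=\frac{\Gamma_X(\lambda'=\frac12)-\Gamma_X(\lambda'=-\frac12)}{\Gamma_X}, \tag{10}
$$

where $\Gamma_X$ is the sum over all helicity configurations. The first is the usual up-down asymmetry. For a pseudoscalar meson $\beta_X=\alpha_X$.

We write $\langle\cdots\rangle$ for an average weighted by the rates. For a single doublet we find (Appendix A)

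$$
\begin{aligned}
\langle\alpha\rangle&=\alpha_q\cos2\phi, &
\langle K\rangle&=1-d_\parallel\sin^2\phi-\sqrt{j(j+1)}\,d_\perp\sin2\phi,\\
\langle K\beta\rangle&=\beta_q\cos^2\phi, &
\langle K\alpha\rangle&=\alpha_q\cos2\phi+\beta_q\sin^2\phi .
\end{aligned} \tag{11}
$$

The projectors on the two members are $(j+K)/(2j+1)$ and $(j+1-K)/(2j+1)$. For $j\ge1$ it follows that

$$
r_j\equiv\frac{\Gamma_+}{\Gamma_-}=\frac{j+\langle K\rangle}{j+1-\langle K\rangle},\quad
\alpha_+=\frac{j\langle\alpha\rangle+\langle K\alpha\rangle}{j+\langle K\rangle},\quad
\alpha_-=\frac{(j+1)\langle\alpha\rangle-\langle K\alpha\rangle}{j+1-\langle K\rangle}. \tag{12}
$$

For types (a) and (c) these expressions contain no unknown. Type (a) gives $r_j=(j+1)/j$ and $\alpha_\pm=\alpha_q$ for every meson. For type (b), varying $\phi$ fills exactly the interval

$$
\Big|\langle K\rangle-1+\tfrac12d_\parallel\Big|\le\sqrt{\tfrac14d_\parallel^2+j(j+1)d_\perp^2}. \tag{13}
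$$

We denote the resulting range of $r_j$ by $[r_j^{\min},r_j^{\max}]$. For type (c) this range is a single point.

### C. The sum rule

Equations (3) and (11) give $\langle N\beta\rangle=2\zeta\beta_q\cos^2\phi$ for a doublet. Since $\cos\phi=0$ whenever $\zeta=-1$, the factor $\zeta$ can be dropped. Using $2\cos^2\phi=1+\cos2\phi$, we obtain

$$
\boxed{\ \alpha_q\sum_X\Gamma_XN_X\beta_X=\beta_q\sum_X\Gamma_X(\alpha_q+\alpha_X).\ } \tag{14}
$$

This equation is linear in the rates and contains neither $j$ nor $\phi$. It therefore holds for the sum over all doublets of a multiplet.

Now let the states mix. For fixed $J$ and fixed helicities, the amplitudes to the physical states follow from the unmixed ones by a unitary matrix. The sum of their squared moduli is unchanged. Since $N_X$ is the same for all these states, both sides of Eq. (14) are unchanged.

This proves Eq. (14) for every multiplet, every mixing, and any $h$. For a pseudoscalar meson we have $\beta_X=\alpha_X$ and $\beta_q=\alpha_q$, and it reduces to Eq. (1).

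The sum rule is also unique in the following sense. Consider $\Omega_b$ decays to a pseudoscalar meson with $\alpha_qd_\perp\neq0$, and fix $P$. Any relation $\sum_X\Gamma_X(A_{J_X}+B_{J_X}\alpha_X)=0$ that holds for all multiplets and all values of the $\tau_\mu$ is a multiple of Eq. (1). The proof is given in Appendix A.

### D. Conditions on the rates alone

Rates are usually measured before asymmetries. Let $\Gamma_J$ be the total $\Omega_b$ rate into the spin-$J$ states of a multiplet, which is independent of mixing. We now find all sets $\{\Gamma_J\}$ that Eq. (4) can produce.

Start from $l_j=u_j=0$ for $j>J_{\max}$ and define, for decreasing $j$,

$$
u_j=\Gamma_{j+1/2}-\frac{l_{j+1}}{r^{\max}_{j+1}},\qquad
l_j=\max\Big(0,\ \Gamma_{j+1/2}-\frac{u_{j+1}}{r^{\min}_{j+1}}\Big). \tag{15}
$$

The rates are allowed if and only if $u_j\ge0$ for all $j\ge0$ and, when $P=+1$, also $l_0=0$.

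To prove this, let $y_j$ and $x_j$ be the total rates into the $+$ and $-$ members of the unmixed doublets with light spin $j$. Then $\Gamma_{j+1/2}=y_j+x_{j+1}$. For $j\ge1$ the only constraints are $x_j\ge0$ and $r_j^{\min}x_j\le y_j\le r_j^{\max}x_j$.

Suppose that the rates with $J\ge j+\frac32$ allow exactly $y_{j+1}\in[l_{j+1},u_{j+1}]$. Then $x_{j+1}$ fills $[l_{j+1}/r_{j+1}^{\max},\,u_{j+1}/r_{j+1}^{\min}]$, and so $y_j\ge0$ fills $[l_j,u_j]$. This interval is non-empty exactly when $u_j\ge0$. Finally, $j^P=0^+$ is not produced from $\Omega_b$, so $P=+1$ requires $y_0=0$. This completes the induction.

### E. Pion modes

For a massless pseudoscalar at tree level only $h_{\downarrow\downarrow}$ survives, so $\alpha_q=-1$ and $d_\perp=0$. This is also a good approximation for the kaon, which has $d_\perp\simeq0.01$. Now $\langle K\rangle=\cos^2\phi$, and eliminating $\phi$ from Eq. (12) gives

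$$
\frac{j}{j+1}\le r_j\le\frac{j+1}{j},\qquad
\alpha_-=\frac{1+2j(j+1)(1-r_j)}{2j+1},\qquad
\alpha_+=-\frac{1+2j(j+1)(1-1/r_j)}{2j+1}. \tag{16}
$$

Both asymmetries of an unmixed doublet are thus fixed by its rate ratio. They equal $-1$ for type (a) and $+1$ for type (c). The $j^P=0^-$ state has $\alpha=-1$, so the positive sign found for $\Omega_b$ in [6] does not extend to all sextet final states.

For the $p$-wave $\Omega_c$ multiplet we have $r_1=\frac12$ and $\frac23\le r_2\le\frac32$. Equation (15) becomes

$$
\tfrac23\,\Gamma_{5/2}\le\Gamma_{3/2}\le\tfrac12\,\Gamma_{1/2}+\tfrac32\,\Gamma_{5/2}. \tag{17}
$$

If the asymmetries are measured too, the production strength of each light spin can be reconstructed without knowing the mixing. Let $\Gamma_J^{\uparrow,\downarrow}=\sum_{J_X=J}\Gamma_X(1\pm\alpha_X)/2$. Let $S_j$ and $T_j$ be the total rates into light spin $j$ with $\mu=0$ and $\mu=1$. The coefficients in Eq. (A2) give

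$$
\Gamma^\uparrow_{j+1/2}=\frac{j\,T_j}{2j+1}+\frac{(j+2)T_{j+1}}{2j+3},\qquad
\Gamma^\downarrow_{j+1/2}=\frac{(j+1)S_j}{2j+1}+\frac{(j+1)S_{j+1}}{2j+3}. \tag{18}
$$

The following alternating sums then telescope:

$$
\frac{j(j+1)}{2j+1}T_j=\sum_{k\ge j}(-1)^{k-j}(k+1)\Gamma^\uparrow_{k+1/2},\qquad
\frac{S_j}{2j+1}=\sum_{k\ge j}\frac{(-1)^{k-j}}{k+1}\Gamma^\downarrow_{k+1/2}. \tag{19}
$$

A set $\{\Gamma_J^{\uparrow,\downarrow}\}$ for $\Omega_b$ is allowed if and only if all these sums are non-negative, the first vanishes for $j=0$, and the second vanishes for $\zeta=-1$.

### F. Leading $1/m_Q$ corrections to the pion modes

The form factors of excited states vanish at zero recoil, so some $1/m_Q$ corrections are enhanced by $1/\eta$ [15,18]. These can be computed without new parameters for two classes:

- all doublets with $j=j_0+L$ and $P=(-1)^L$, for any $L\ge1$;
- all $p$-wave $\Omega_c$ doublets, for which $L=1$.

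Let $\Delta$ be the excitation energy of the doublet and $\epsilon_Q=\Delta/(2m_Q)$. The amplitudes are derived in Appendix B and listed in Table II. They contain all terms of order $\eta^L$ and $\eta^{L-1}/m_Q$. Terms of order $\eta^{L+2}$, $\eta^L/m_Q$ and $1/m_Q^2$ are omitted, as are radiative and non-factorizable corrections. Type (a) with $L=1$ was treated in [15].

**TABLE II.** Amplitudes of ${\cal B}_b\to{\cal B}_c\pi$, up to a factor common to each doublet.

| Transition | $J$ | $\lambda=+\frac12$ | $\lambda=-\frac12$ |
|---|---|---|---|
| (a), $j=L$ | $j+\frac12$ | $\sqrt{j(j+1)}\,\epsilon_b$ | $\sqrt{j(j+1)}\,(\eta+\epsilon_b)$ |
| | $j-\frac12$ | $(j+1)\epsilon_b$ | $j(\eta+\epsilon_b)+(2j+1)\epsilon_c$ |
| (b), $j=L+1$ | $j+\frac12$ | $\sqrt{j(j+1)}\,\eta$ | $\sqrt{j(j+1)}\,\eta$ |
| | $j-\frac12$ | $(j+1)\eta+(2j+1)\epsilon_c$ | $j\eta+(2j+1)\epsilon_c$ |
| (b), $j^P=0^-$ | $\frac12$ | $2\epsilon_c$ | $\eta+\epsilon_c+3\epsilon_b$ |
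| (c), $j^P=1^-$ | $\frac32$ | $\eta-\epsilon_c+2\epsilon_b$ | $2\epsilon_b-\epsilon_c$ |
| | $\frac12$ | $\sqrt2\,(\eta+2\epsilon_c+2\epsilon_b)$ | $\sqrt2\,(\epsilon_c+\epsilon_b)$ |

Inserting these amplitudes in the sum rule, we find to first order in $\epsilon_Q/\eta$

$$
\langle(N-1)\alpha\rangle=-1+\frac{\epsilon_c}{\eta}\times
\begin{cases}4(j+1)&\text{for (a)},\\ 0&\text{for both cases of (b)},\\ 8&\text{for (c)}.\end{cases} \tag{20}
$$

The type (b) doublets in the table thus satisfy the sum rule also at this order. For the others the correction is large at the physical charm mass and must be included.

For the $p$-wave $\Omega_c$ multiplet, $\Gamma^\uparrow_{1/2}$ is at leading order two thirds of the type (c) rate. The corrected sum rule therefore again contains only observables:

$$
\sum_X\Gamma_X\big[(N_X-1)\alpha_X+1\big]=12\,\frac{\epsilon_c}{\eta}\,\Gamma^\uparrow_{1/2}. \tag{21}
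$$

With $r_1$ and $r_2$ computed from Table II, Eq. (15) gives in the same approximation

$$
\Gamma_{5/2}/r_2\le\Gamma_{3/2}\le r_1\Gamma_{1/2}+\Gamma_{5/2}/r_2 . \tag{22}
$$

Equations (17) and (22) are complementary. The first holds at any recoil for infinite quark masses, and the second includes the leading mass corrections at small recoil.

## IV. NUMERICAL RESULTS

All numbers in this section follow by substituting masses and published data in the formulas above.

### A. Rate ratios and up-down asymmetries

We take $m_b=4.88$ GeV, $m_c=1.55$ GeV and the baryon masses listed in [6]. We use spin-averaged charmed baryon masses, and place the $p$-wave $\Omega_c$ multiplet at 3.065 GeV. For the latter this gives $\eta=0.68$, $\epsilon_c=0.104$ and $\epsilon_b=0.033$.

The results are shown in Table III. Since $\eta$ is not very small, the corrected values are estimates.

**TABLE III.** Pion modes for unmixed doublets. Each entry gives the value from Table II at $\epsilon_Q=0$, followed in parentheses by the corrected value.

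| Mode | $r_j$ | $\alpha_-$ | $\alpha_+$ |
|---|---|---|---|
| $\Lambda_b\to\Lambda_c(2595,2625)$ | $2\ (1.02)$ | $-1\ (-0.99)$ | $-1\ (-1.00)$ |
| $\Xi_b\to\Xi_c(3055,3080)$ | $3/2\ (0.52)$ | $-1\ (-0.99)$ | $-1\ (-0.98)$ |
| $\Omega_b\to\Omega_c(j^P=0^-)$ | – | – | $-1\ (-0.89)$ |
| $\Omega_b\to\Omega_c(j^P=1^-)$ | $1/2\ (0.22)$ | $+1\ (0.96)$ | $+1\ (0.99)$ |
| $\Omega_b\to\Omega_c(j^P=2^-)$ | $12/13\ (0.55)$ | $5/13\ (0.30)$ | $0\ (0)$ |

The asymmetry for $\Xi_c(3055)^+$ agrees with the measured value $-0.92\pm0.10\pm0.05$ [5].

### B. Quantum numbers of the excited $\Omega_c$ states

LHCb measured the fraction $F$ of $\Omega_b^-\to\Xi_c^+K^-\pi^-$ that proceeds through each state [4]. The values are given in Table IV with three proposed assignments.

**TABLE IV.** Production fractions and assignments. Errors are added in quadrature, and the limit is at 95% C.L.

| | $\Omega_c(3000)$ | $\Omega_c(3050)$ | $\Omega_c(3065)$ | $\Omega_c(3090)$ | $\Omega_c(3120)$ |
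|---|---|---|---|---|---|
| $F$ | $0.11\pm0.045$ | $0.15\pm0.028$ | $0.23\pm0.028$ | $0.19\pm0.045$ | $<0.03$ |
| A [2] | $1/2^-$ | $1/2^-$ | $3/2^-$ | $3/2^-$ | $5/2^-$ |
| B [4,9] | $1/2^-$ | $3/2^-$ | $3/2^-$ | $5/2^-$ | other |
| C [3] | $1/2^-$ | $3/2^-$ | $5/2^-$ | $1/2^+$ | $3/2^+$ |

We assume here that the states have equal branching fractions to $\Xi_c^+K^-$, so that $F\propto\Gamma$. The errors below are experimental only and are treated as uncorrelated.

In assignment A the five states form the whole multiplet. Equation (17) then requires

$$
F(3120)\ge\tfrac13\,(2\times0.42-0.26)=0.19\pm0.04, \tag{23}
$$

about six times the experimental limit. The $1/m_Q$ terms do not remove the conflict. Equation (22) gives $F(3120)\ge0.20\pm0.03$, and the bound is still $0.14$ if both $\epsilon_Q$ are doubled.

No choice of mixing angles changes these bounds. Within our approximations, assignment A can survive only if the $\Xi_c^+K^-$ branching fractions differ by large factors. This test is independent of the angular analysis in [4], which disfavors the same ordering at $3.5\sigma$.

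In assignment B the spin-3/2 fraction is $0.38\pm0.04$. At central values, Eq. (17) allows the range from $0.13$ to $0.34$, and Eq. (22) the range from $0.35$ to $0.37$. The upper ends have errors of $0.07$ and $0.08$, and the unobserved second $1/2^-$ state would raise them. This assignment is consistent with both conditions.

In assignment C, which was adopted in [6,7], the two heaviest states form a radially excited $j^P=1^+$ doublet. Equation (16) requires $F(3120)\ge\frac12F(3090)\simeq0.10\pm0.02$, which also exceeds the limit. This conflict is less firm than that of A, because Table II does not cover this doublet.

### C. Comparison with other works

For $\Lambda_b\to\Lambda_c\rho$, $\Lambda_cD_s$ and $\Lambda_cD_s^*$, Eqs. (8) and (9) give $\alpha=-0.896$, $-0.984$ and $-0.418$. The light-front values are $-0.905$, $-0.981$ and $-0.441$ [6].

For $\Omega_b\to\Omega_c\pi$, Eq. (16) reads $\alpha=(5-4r_1)/3$, where $r_1=\Gamma[\Omega_c(2770)\pi]/\Gamma[\Omega_c\pi]$. The asymmetry is positive exactly when $r_1<5/4$. The value $0.60$ of [6] corresponds to $r_1=4/5$.

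Ref. [6] found the $\Omega_b$ vector modes to be especially small, with $\Gamma(\Omega_c\rho)/\Gamma(\Omega_c\pi)\simeq1.2$. This does not occur in the heavy quark limit. The two recoils are nearly equal ($\cosh\eta=1.33$ and $1.34$), so we use the same $\tau_\mu$ in both modes. The ratio of doublet rates is then $(f_\rho/f_\pi)^2=2.75$ to within 1%. The $\rho$ mode has $d_\parallel=0.88$ and $d_\perp=-0.022$. By Eq. (11), the share of $\Omega_c$ in the doublet is multiplied by at least $1-\frac12(1-d_\parallel)-\sqrt2|d_\perp|=0.91$. The ratio is therefore at least about $2.5$ for every $\phi$.

The central values of Ref. [9] give $r_1=4.5$ for the pion and $r_1=0.22$ for the $\rho$ in the ground-state $\Omega_c$ doublet. The ranges allowed by Eq. (13) are $[0.5,2]$ and $[0.6,2.0]$. For the $p$-wave pion modes that work gives $\Gamma_{3/2}/\Gamma_{5/2}=0.39$, below the bounds $2/3$ of Eq. (17) and $1.8$ of Eq. (22). These finite-mass predictions would require large violations of Eq. (4), and data can readily distinguish them from ours.

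## V. CONCLUSIONS

We studied color-allowed ${\cal B}_b\to{\cal B}_cM$ decays to charmed baryons of arbitrary spin and parity. With factorization and heavy quark symmetry, every multiplet obeys the sum rule (14), whatever the wave functions and mixing angles. Equations (15) and (19) give the complete symmetry conditions on the spin-resolved rates, and on rates and asymmetries in the pion modes. They turn the proposal of [6], to identify quantum numbers in these decays, into a test that needs no quark model.

The relations do not determine absolute branching ratios. Their $1/m_c$ corrections can be large, and we computed only the part enhanced at small recoil, for the doublets of Table II. With or without that part, and assuming comparable $\Xi_c^+K^-$ branching fractions, present data disfavor assignment A and agree with assignment B. A measurement of the $\Omega_b\to\Omega_c^{**}\pi$ asymmetries would test the sum rule directly through Eq. (21).

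## APPENDIX A: AMPLITUDES IN THE HEAVY QUARK LIMIT

### 1. Quark amplitudes

The left-handed component of a spinor with rapidity $\eta$ along $z$ is proportional to $\exp(-\eta\sigma_z/2)\,\xi_s$. For the $V-A$ current we therefore have

$$
h\propto\exp(-\eta\sigma_z/2)\,(n^0+\vec\sigma\cdot\vec n). \tag{A1}
$$

Here $n=q/m$ for a pseudoscalar of momentum $q$, and $n=\varepsilon^*$ for a spin-1 meson. Let the meson have rapidity $-y$, and put $\chi=2y+\eta$.

- A pseudoscalar gives $h_{\downarrow\downarrow}=e^{\chi/2}$ and $h_{\uparrow\uparrow}=e^{-\chi/2}$.
- Longitudinal polarization gives the same values with the sign of $h_{\uparrow\uparrow}$ reversed.
- The transverse polarizations give $|h_{\downarrow\uparrow}|=\sqrt2\,e^{\eta/2}$ and $|h_{\uparrow\downarrow}|=\sqrt2\,e^{-\eta/2}$.

Normalizing these values yields Eqs. (8) and (9). Equation (7) follows from $\cosh\chi=2\cosh y\cosh(y+\eta)-\cosh\eta$. With the unnormalized $h$, the doublet rate at fixed baryon masses and $\tau_\mu$ is proportional to $f_M^2m^2\sinh\eta\sum|h_{s's}|^2$, which was used in Sec. IV C.

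### 2. Doublet averages

The members of a doublet are

$$
|j\pm\tfrac12,\lambda\rangle=\frac{\sqrt{j\mp\lambda+\frac12}\;|\lambda+\frac12,\downarrow\rangle\pm\sqrt{j\pm\lambda+\frac12}\;|\lambda-\frac12,\uparrow\rangle}{\sqrt{2j+1}}. \tag{A2}
$$

For $\Omega_b$ with $\lambda=\pm\frac12$, Eq. (4) gives the final states

$$
\begin{aligned}
\sqrt3\,|f_{+}\rangle&=\sum_{s'}\big(\sqrt2\,\tau_1h_{s'\downarrow}|1,s'\rangle-\tau_0h_{s'\uparrow}|0,s'\rangle\big),\\
\sqrt3\,|f_{-}\rangle&=\sum_{s'}\big(\tau_0h_{s'\downarrow}|0,s'\rangle-\sqrt2\,\tau_{-1}h_{s'\uparrow}|{-1},s'\rangle\big).
\end{aligned} \tag{A3}
$$

Terms with different $s'-s$ have different meson helicities and do not interfere. The diagonal element of $K$ is $1+2s'\mu$. There are three contributions.

1. Terms with $\mu=0$ have probability $\cos^2\phi\,|h_{s's}|^2$, with $\lambda=s$, $\lambda'=s'$ and diagonal element $1$. They contribute $\cos^2\phi$ times $(\alpha_q,\,1,\,\alpha_q,\,\beta_q)$ to $(\langle\alpha\rangle,\langle K\rangle,\langle K\alpha\rangle,\langle K\beta\rangle)$.

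2. Terms with $\mu=-2s$ have probability $\sin^2\phi\,|h_{s's}|^2$, with $\lambda=-s$ and diagonal element $1-4ss'$. This element vanishes for $s'=s$, while $s'=-s$ has $|\lambda'|=\frac32$ and does not enter $\beta$. They contribute $\sin^2\phi$ times $(-\alpha_q,\,1-d_\parallel,\,\beta_q-\alpha_q,\,0)$.

3. The off-diagonal elements are $\langle1,\downarrow|K|0,\uparrow\rangle=\langle0,\downarrow|K|{-1},\uparrow\rangle=\sqrt{j(j+1)}$. They enter only for meson helicity zero, where $\lambda'=\lambda$. Equation (5) implies $\tau_0\tau_{-1}=\tau_0\tau_1$, so each $|f_\pm\rangle$ contributes $-\frac12\sqrt{j(j+1)}\,d_\perp\sin2\phi$. The two terms add in $\langle K\rangle$ and cancel in $\langle K\alpha\rangle$ and $\langle K\beta\rangle$.

The sum of the three is Eq. (11). For $\Lambda_b$ and $\Xi_b$ only the first is present.

### 3. Uniqueness of the sum rule

Consider a single type (b) doublet with $j\ge1$. Its four observables $\Gamma_\pm$ and $\Gamma_\pm\alpha_\pm$ are linear combinations of $\tau_0^2$, $\tau_1^2$ and $\tau_0\tau_1$. For $\alpha_qd_\perp\ne0$, Eq. (11) shows that they span all three. They therefore obey exactly one linear relation, which must be Eq. (1). Hence

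$$
(A_J,B_J)=c_j\,(-\alpha_q,\ N_J-1),\qquad J=j\pm\tfrac12, \tag{A4}
$$

for some constant $c_j$. The same holds for $j=0$, where $\alpha=\alpha_q$. Every $J$ belongs to exactly one type (b) value of $j$, so Eq. (A4) covers all the coefficients.

Now consider a type (c) doublet. It has $\Gamma_+:\Gamma_-=j:(j+1)$, $\alpha_\pm=-\alpha_q$, $N_+=-2(j+1)$ and $N_-=2j$. The assumed relation becomes $2j(j+1)\alpha_q(c_{j+1}-c_{j-1})=0$. All the $c_j$ are thus equal, which proves the statement.

## APPENDIX B: OBTAINING THE $1/m_Q$ TERMS

### 1. The transition operator

In terms of the effective fields $b_v$ and $c_{v'}$, the tree-level current with Dirac matrix $G$ is

$$
\bar c\,G\,b=\bar c_{v'}G\,b_v+\frac{1}{2m_b}\,\bar c_{v'}G\gamma_\nu\, iD^\nu b_v+\frac{1}{2m_c}\,\overline{(iD^\nu c_{v'})}\,\gamma_\nu G\,b_v+\dots \tag{B1}
$$

Let $\hat\tau$, $\hat k^\nu$ and $\hat k'^\nu$ be the light-system matrix elements of the three operators. They are matrices from light spin $j_0$ to light spin $j$. Let $\bar\Lambda$ and $\bar\Lambda'=\bar\Lambda+\Delta$ be the energies of the two light systems. The equations of motion and translation invariance give [15,18]

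$$
v\cdot\hat k=0,\qquad v'\cdot\hat k'=0,\qquad \hat k-\hat k'=(\bar\Lambda v-\bar\Lambda'v')\,\hat\tau . \tag{B2}
$$

In the parent frame the spatial part $\vec k$ of $\hat k$ thus satisfies $\vec v\,'\cdot\vec k=(\bar\Lambda'-\bar\Lambda\cosh\eta)\,\hat\tau$.

We expand in the rapidity vector $\vec\eta$. By rotational invariance, a term of degree $n$ contains light operators of rank at most $n$ in $\hat\tau$, and at most $n+1$ in $\vec k$. Parity requires $(-1)^n=P$ in $\hat\tau$ and $(-1)^n=-P$ in $\vec k$. For $j=j_0+L$ the rank must be at least $L$. For the $p$-wave states the lowest terms allowed by parity have rank one.

In both cases $\hat\tau$ starts at degree $L$ and $\vec k$ at degree $L-1$, each with a single structure of rank $L$. By the Wigner–Eckart theorem the two involve the same tensor operator $O_m$, and Eq. (B2) fixes their relative size:

$$
\hat\tau=\sum_m(-1)^mO_m\,R_{L,-m}(\vec\eta),\qquad \vec k=\vec k'=\frac{\Delta}{L}\,\vec\nabla_\eta\hat\tau . \tag{B3}
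$$

Here $R_{Lm}$ are solid harmonics. To first order in $\eta_x$ and $\eta_y$ they are $R_{L0}=\eta_z^L$ and $R_{L,\pm1}=\mp\frac12\sqrt{L(L+1)}\,\eta_z^{L-1}(\eta_x\pm i\eta_y)$.

Insertions of the kinetic and chromomagnetic terms of the Lagrangian involve scalar and axial-vector light operators. Parity requires $(-1)^n=P$ for them, and a term with $n\le L-2$ has rank below $L$. They therefore start at order $\eta^L/m_Q$ and can be dropped. Their effect is enhanced by small energy denominators when it mixes states within a multiplet, but such mixing cancels in Eqs. (21) and (22).

The derivative terms in Eq. (B1) multiply each left-handed spinor by $1-\vec\sigma\cdot\vec k/(2m_Q)$. For a massless pion the vertex (A1) is proportional to $\Pi=(1-\sigma_z)/2$. The transition operator is then

$$
{\cal T}=\hat\tau\,\Pi-\frac{(\vec\sigma\cdot\vec k)\,\Pi}{2m_c}-\frac{\Pi\,(\vec\sigma\cdot\vec k)}{2m_b}. \tag{B4}
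$$

We insert Eq. (B3) and remove the common factor $\eta^{L-1}$. With $g=\sqrt{(L+1)/L}$ and $\tilde\eta=\eta+\epsilon_c+\epsilon_b$,

$$
{\cal T}|\downarrow\rangle=\tilde\eta\,O_0|\downarrow\rangle-\epsilon_c\,g\,O_{-1}|\uparrow\rangle,\qquad
{\cal T}|\uparrow\rangle=\epsilon_b\,g\,O_{+1}|\downarrow\rangle . \tag{B5}
$$

### 2. Helicity amplitudes

For type (a) we have $O_m|0\rangle\propto|m\rangle$. Projecting Eq. (B5) on the states (A2) gives the first two rows of Table II.

For $\Omega_b$ we write

$$
O_0|1\rangle=a_1|1\rangle,\quad O_0|0\rangle=a_0|0\rangle,\quad gO_{-1}|1\rangle=b_1|0\rangle,\quad gO_{-1}|0\rangle=b_0|{-1}\rangle. \tag{B6}
$$

Reflection gives $gO_{+1}|{-1}\rangle=\zeta b_1|0\rangle$ and $gO_{+1}|0\rangle=\zeta b_0|1\rangle$. The final states are

$$
\begin{aligned}
\sqrt3\,|f_+\rangle&=(\sqrt2\,\tilde\eta\,a_1-\zeta\epsilon_bb_0)\,|1,\downarrow\rangle-\sqrt2\,\epsilon_cb_1\,|0,\uparrow\rangle,\\
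\sqrt3\,|f_-\rangle&=(\tilde\eta\,a_0-\sqrt2\,\zeta\epsilon_bb_1)\,|0,\downarrow\rangle-\epsilon_cb_0\,|{-1},\uparrow\rangle .
\end{aligned} \tag{B7}
$$

Up to a common factor, the Clebsch–Gordan coefficients for $1\otimes L\to j$ give

$$
(a_1,a_0,b_1,b_0)=
\begin{cases}
(\sqrt{j+1},\ \sqrt{2j},\ \sqrt j,\ \sqrt{2j+2}) & \text{for } j=L+1,\\
(0,\ 1,\ -\sqrt2,\ 0) & \text{for } j^P=0^-,\\
(1,\ 0,\ \sqrt2,\ \sqrt2) & \text{for } j^P=1^-.
\end{cases} \tag{B8}
$$

Projecting Eq. (B7) on the states (A2) gives the remaining rows of Table II.

## REFERENCES

[1] R. Aaij *et al.* (LHCb), Phys. Rev. Lett. **118**, 182001 (2017) [arXiv:1703.04639].

[2] M. Karliner and J. L. Rosner, Phys. Rev. D **95**, 114012 (2017); M. Padmanath and N. Mathur, Phys. Rev. Lett. **119**, 042001 (2017).

[3] H.-Y. Cheng and C.-W. Chiang, Phys. Rev. D **95**, 094018 (2017) [arXiv:1704.00396].

[4] R. Aaij *et al.* (LHCb), Phys. Rev. D **104**, L091102 (2021) [arXiv:2107.03419].

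[5] R. Aaij *et al.* (LHCb), Phys. Rev. Lett. **134**, 081901 (2025) [arXiv:2409.05440].

[6] C.-K. Chua, "Color-allowed bottom baryon to charmed baryon non-leptonic decays," arXiv:1811.09265.

[7] C.-K. Chua, Phys. Rev. D **100**, 034025 (2019) [arXiv:1905.00153].

[8] Y.-S. Li and X. Liu, arXiv:2112.02481; arXiv:2212.00300.

[9] J. Wang, K.-L. Wang and Y.-K. Hsiao, "Investigating the $\Omega_c$ spectroscopy in two-body $\Omega_b$ decays," arXiv:2603.13721.

[10] K.-L. Wang, W.-F. Wang and X.-H. Zhong, arXiv:2612.34214.

[11] N. Isgur and M. B. Wise, Nucl. Phys. B **348**, 276 (1991); H. Georgi, Nucl. Phys. B **348**, 293 (1991).

[12] H. D. Politzer, Phys. Lett. B **250**, 128 (1990); K. Zalewski, Phys. Lett. B **264**, 432 (1991); A. F. Falk, Nucl. Phys. B **378**, 79 (1992). See also Sec. 2 of A. Le Yaouanc, L. Oliver and J.-C. Raynal, arXiv:0904.1942.

[13] Q. P. Xu, arXiv:hep-ph/9305349.

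[14] T. Mannel and W. Roberts, Z. Phys. C **59**, 179 (1993); H.-Y. Cheng, Phys. Rev. D **56**, 2799 (1997).

[15] A. K. Leibovich and I. W. Stewart, Phys. Rev. D **57**, 5620 (1998).

[16] J. Nieves, R. Pavao and S. Sakai, arXiv:1903.11911.

[17] A. F. Falk and M. E. Peskin, Phys. Rev. D **49**, 3320 (1994).

[18] A. K. Leibovich, Z. Ligeti, I. W. Stewart and M. B. Wise, Phys. Rev. D **57**, 308 (1998).

[19] M. Beneke, G. Buchalla, M. Neubert and C. T. Sachrajda, Nucl. Phys. B **591**, 313 (2000); C. W. Bauer, D. Pirjol and I. W. Stewart, Phys. Rev. Lett. **87**, 201806 (2001); A. K. Leibovich, Z. Ligeti, I. W. Stewart and M. B. Wise, Phys. Lett. B **586**, 337 (2004).
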